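\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title[Toeplitz operators and Weyl symbols for general weights]{Boundedness of Toeplitz operators and Weyl symbols for general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Toeplitz operators with arbitrary temperate symbols on Bargmann spaces with non-quadratic weights, and on polarized compact K\"ahler manifolds. We show that the two-sided estimates of Berger and Coburn hold in this generality, once the heat flow is replaced by the fractional powers $\B^s$ of the Berezin transform. The norm of the Toeplitz operator with symbol $g$ controls $\sup|\B^s g|$ when $s>1/2$, and is controlled by it when $s<1/2$. The same threshold governs compactness and the Schatten classes. The function $\B^{1/2}g$ takes the place of the Weyl symbol. For every weight, we prove that its boundedness is neither necessary nor sufficient for the boundedness of the operator.
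\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Berger and Coburn \cite{BC} discovered that the boundedness of a Toeplitz operator on the Bargmann space is almost decided by the heat flow of its symbol. The norm of the operator dominates the supremum of the evolved symbol at times $t>1/4$, and is dominated by it at times $t<1/4$. At $t=1/4$ one obtains the Weyl symbol, and they conjectured that it is bounded precisely when the operator is. For exponentials of quadratic polynomials this was proved, by means of complex Fourier integral operators, by Coburn--Hitrik--Sj\"ostrand \cite{CHS1}, \cite{CHS2}, Coburn--Hitrik--Sj\"ostrand--White \cite{CHSW}, and Xiong \cite{X}. Looi \cite{Lo} has since shown that the conjecture is false in general. Both implications fail, as do those of the compactness conjecture of \cite{BCI}; see \cite{Lo} and Virtanen \cite{Vi}. The two ranges of $t$ in \cite{BC} are therefore optimal. The estimates themselves have been extended to $p$-Fock spaces by Bauer--Fulsche \cite{BF}, and to Schatten classes by Dewage--Mitkovski \cite{DM}.

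All these works concern quadratic weights, for which the Heisenberg group acts on the space. For other weights there is neither such a group nor an exact Weyl calculus. Nonnegative symbols are well understood \cite{SV}, \cite{IVW}, and so is compactness within the Toeplitz algebra \cite{Is}. For symbols with no condition on their sign or oscillation, we know of no counterpart to the Berger--Coburn estimates, or even of a proposed statement. Our aim is to formulate and prove one, and to show that the threshold does not depend on the geometry. We work in two settings.

\smallskip
\noindent
(A) Let $X=\CC^n$, with Euclidean distance $d$ and volume $dV$. Let $\Phi\in C^2(\CC^n;\RR)$ satisfy
\begin{equation}
\label{eq:Phi}
\Phi''_{x\overline x}\geq 1/C_0,\qquad \|\nabla^2\Phi\|\leq C_0,
\end{equation}
and let $H=L^2(\CC^n,e^{-2\Phi}dV)\cap\Hol(\CC^n)$.

\smallskip
\noindent
(B) Let $X$ be a compact complex manifold of dimension $n$, and let $L\to X$ be a holomorphic line bundle with a smooth Hermitian metric whose curvature is a K\"ahler form $\omega$. Let $H=H^0(X,L^k)$ with $k$ large, and let $d$ and $dV$ be the distance and volume of $k\omega$.

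\smallskip
\noindent
In case (A) we view functions as sections of the trivial bundle, so that the pointwise norm of a section includes the factor $e^{-\Phi}$. Let $\Pi:L^2\to H$ be the orthogonal projection, let $K(z,w)$ be its kernel, and put $d\mu=|K(x,x)|\,dV$. We write $k_x$ for the normalized reproducing kernel at $x$, and $P_x$ for the orthogonal projection onto $\CC k_x$. The Toeplitz operator with symbol $g$ is
\begin{equation}
\label{eq:Top}
\Top(g)=\Pi\circ g\circ\Pi=\int_X g(x)P_x\,d\mu(x).
\end{equation}
Fix $o\in X$, write $\langle t\rangle=1+|t|$, and let $\G_N=L^1(X,\langle d(\cdot,o)\rangle^{-N}d\mu)$. A symbol is called \emph{temperate} if it belongs to some $\G_N$. For such $g$, the integrals $\int g(x)\langle P_xk_w,k_z\rangle\,d\mu(x)$ converge. We say that $\Top(g)$ is bounded if they are the matrix coefficients of a bounded operator on $H$, which we again denote by $\Top(g)$. We write $S_p$ for the Schatten classes, with $S_\infty$ the space of all bounded operators, and $L^p=L^p(\mu)$ for symbols.

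\noindent
The Berezin transform \cite{Be} is given by
\[
\B g(x)=\int_X \tr(P_xP_y)\,g(y)\,d\mu(y).
\]
It is self-adjoint on $L^2(\mu)$, with $0\leq\B\leq1$, so the powers $\B^s$ are defined by the spectral theorem. We shall see in Proposition \ref{prop:powers} that they extend continuously to every $\G_N$. When $\Phi$ is quadratic, they are given by the heat flow
\[
\B^s=\exp\Big(\frac s2(\Phi''_{x\overline x})^{-1}\partial_x\cdot\partial_{\overline x}\Big),
\]
and $\B^{1/2}g$ is the Weyl symbol of $\Top(g)$. In general we take $\B^{1/2}g$ as the definition of the Weyl symbol. On homogeneous spaces this is a familiar construction, see for instance \cite{FGV}. The elementary bounds $\|\B g\|_{L^\infty}\leq\|\Top(g)\|\leq\|g\|_{L^\infty}$ correspond to $s=1$ and $s=0$. Our main result extends both of them up to $s=1/2$.

\begin{thm}
\label{thm:1}
Assume {\rm (A)} or {\rm (B)}. Let $g$ be a temperate symbol and let $1\leq p\leq\infty$.

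\noindent
{\rm (i)} If $\frac12<s<1$ and $\Top(g)\in S_p$, then $\B^sg\in L^p$ and
\[
\|\B^sg\|_{L^p}\leq C\,(s-\tfrac12)^{-3n-1}\,\|\Top(g)\|_{S_p}.
\]
{\rm (ii)} If $0<s<\frac12$ and $\B^sg\in L^p$, then $\Top(g)\in S_p$ and
\[
\|\Top(g)\|_{S_p}\leq C\,(\tfrac12-s)^{-3n-1}\,\|\B^sg\|_{L^p}.
\]
The constant $C$ depends only on $n$ and $C_0$ in case {\rm (A)}. It is independent of $k$ in case {\rm (B)}.
\end{thm}

\noindent
Compactness obeys the same rule.

\begin{thm}
\label{thm:2}
Assume {\rm (A)} and let $g$ be temperate. If $\Top(g)$ is compact, then $\B^sg$ vanishes at infinity for every $s\in(\frac12,1)$. If $\B^sg$ is bounded and vanishes at infinity for some $s\in(0,\frac12)$, then $\Top(g)$ is compact.
\end{thm}

\noindent
The value $s=1/2$ cannot be included on either side, whatever the weight. In other words, the counterexamples of \cite{Lo}, \cite{Vi} have analogues on every space in case (A).

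\begin{thm}
\label{thm:3}
Assume {\rm (A)}. There are continuous symbols $g_1,g_2=O(\langle x\rangle)$ such that

\noindent
{\rm (i)} $\Top(g_1)$ is Hilbert--Schmidt, while $\B^{1/2}g_1$ is unbounded;

\noindent
{\rm (ii)} $\B^{1/2}g_2$ is continuous and vanishes at infinity, while $\Top(g_2)$ is unbounded.
\end{thm}

\noindent
We also obtain an estimate in which no fractional powers appear.

\begin{cor}
\label{cor:4}
Assume {\rm (A)} or {\rm (B)}. For $1\leq p\leq\infty$ and $g\in L^p$ with $\B g\neq0$,
\[
\|\Top(g)\|_{S_p}\leq C\,\|g\|_{L^p}^{1/2}\,\|\B g\|_{L^p}^{1/2}\Big(1+\log\frac{\|g\|_{L^p}}{\|\B g\|_{L^p}}\Big)^{3n},
\]
with $C$ as in Theorem \ref{thm:1}.
\end{cor}

\noindent
\emph{Remark.} The condition \eqref{eq:Phi} is preserved when $\Phi(x)$ is replaced by $\Phi(h^{1/2}x)/h$. The estimates therefore hold uniformly for the semiclassical weights $\Phi/h$. For quadratic $\Phi$, Theorems \ref{thm:1}--\ref{thm:3} are essentially contained in the works quoted above, some of which allow symbols of Gaussian growth. We do not treat such symbols, since in general $K$ is only known to decay exponentially. We do not claim that the powers $3n$ and $3n+1$ are optimal.

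\smallskip
The proofs rest on the resolvent $(\B+\tau)^{-1}$ as $\tau\to0^+$. The argument of Combes and Thomas \cite{CT}, used in the standard way, localizes it at the scale $\tau^{-1/2}$. This costs a power of $\tau$ and misses the threshold. Our main observation is that the holomorphic structure localizes the resolvent at the scale $\log(1/\tau)$. The required inequality is proved in Section \ref{sec:weights}, and Section \ref{sec:resolvent} turns it into kernel estimates. Theorem \ref{thm:1} and Corollary \ref{cor:4} are proved in Section \ref{sec:powers}, Theorem \ref{thm:2} in Section \ref{sec:compact}, and Theorem \ref{thm:3} in Section \ref{sec:Weyl}. Section \ref{sec:example} makes the results explicit in the plane and on the sphere.

\section{Toeplitz operators and exponential weights}
\label{sec:weights}

Unless stated otherwise, constants depend only on $n$ and $C_0$ in case (A), and only on $(X,L)$ in case (B). We shall use two standard results. First, for some $0<\delta\leq1$,
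\begin{equation}
\label{eq:kernel}
1/C\leq |K(x,x)|\leq C,\qquad |K(z,w)|\leq Ce^{-\delta d(z,w)}.
\end{equation}
See \cite{Ch}, \cite{De}, \cite{SV} for case (A), and \cite{MM1}, \cite{MM2} for case (B). Second, we have H\"ormander's estimate \cite{Ho}, \cite{MM1},
\begin{equation}
\label{eq:Hormander}
\|(1-\Pi)v\|\leq C\|\overline\partial v\|,
\end{equation}
for compactly supported Lipschitz sections $v$.

\noindent
Let us also record some elementary geometry. Put $r_0=\infty$ in case (A). In case (B), put $r_0=c\sqrt k$ with $c$ small, and take $k$ so large that $r_0\geq1$.
\begin{enumerate}
\item[(G1)] The diameter of $X$ is at most $Cr_0$. The volume of the ball $B(x,r)$ is at most $Cr^{2n}$, and is at least $r^{2n}/C$ if $r\leq r_0$.
\item[(G2)] Each $x$ is the center of a uniformly bi-Lipschitz holomorphic chart $y$ onto the polydisc $\{|y_i|<r_0\}$, whose domain contains $B(x,r_0/C)$. Over $\{|y_i|<1\}$ the bundle has a holomorphic frame $e$ with $|e|\asymp1$.
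\item[(G3)] There is a uniformly bi-Lipschitz map $\iota:X\to\RR^D$ which in each of these charts has the form $\iota(y,\overline y)$. Here $\iota(y,\zeta)$ is holomorphic, with uniformly bounded gradient, for $|y_i|,|\zeta_i|<r_0$.
\end{enumerate}
In case (A), $\iota$ is the identity. In case (B), we dilate by $\sqrt k$ a finite atlas and a fixed real analytic embedding of $X$, for instance a Kodaira embedding followed by the realization of projective space by rank one projections. In both cases $e$ is obtained by removing from the local weight its first order Taylor polynomial.

\noindent
From now on, $S_2$ consists of the Hilbert--Schmidt operators on the whole space of $L^2$ sections. Since $\|u\Pi\|_{S_2}=\|\Pi u\|_{S_2}=\|u\|_{L^2}$, the map
\[
\T:L^2(\mu)\to S_2,\qquad \T u=\Pi u\Pi,
\]
is a contraction. By \eqref{eq:Top},
\[
\T^*A(x)=\tr(AP_x),\qquad \B=\T^*\T.
\]
For $\eta\in\CC^D$ put $e_\eta=e^{\eta\cdot\iota}$. We let functions act on $S_2$ by multiplication from the left. For small $|\eta|$, the kernel of $\Pi_\eta=e_{-\eta}\Pi e_\eta$ is $O(e^{-3\delta d/4})$. By Schur's lemma, $\Pi_\eta$ and
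\[
\T_\eta u=\Pi_\eta u\Pi
\]
are then uniformly bounded and holomorphic in $\eta$. For $\eta\in i\RR^D$ we have $\T_\eta=e_{-\eta}\T e_\eta$.

\noindent
Throughout the paper we associate to $\tau>0$ the quantities
\[
j=1+\max(0,\log(1/\tau)),\qquad \|u\|_\tau^2=\|\T u\|_{S_2}^2+\tau\|u\|_{L^2}^2.
\]
The next result says that an exponential weight of slope $c/j$ hardly increases $\T u$, even when $\T u$ is as small as $e^{-j/2}\|u\|_{L^2}$.

\begin{prop}
\label{prop:key}
There are $c,C>0$ such that, if $j\leq cr_0$ and $|\eta|\leq c/j$, then
\[
\|\T_\eta u\|_{S_2}\leq C\|u\|_\tau,\qquad u\in L^2(\mu).
\]
\end{prop}

\begin{proof}
We may assume that $u$ is bounded and compactly supported. Put $r=j/\delta$, so that $r\geq1$ and $e^{-\delta r}\leq\tau$. Let $(x_\nu)$ be a maximal $r$-separated subset of $X$. The balls $B(x_\nu,r)$ cover $X$. By (G1), the balls $B(x_\nu,5r)$ have bounded overlap if $c$ is small.

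We suppress the index $\nu$ and write $\one_a$ for the indicator of $B(x_\nu,ar)$. Let $0\leq\chi\leq1$ be a uniformly Lipschitz function equal to $1$ on $B(x_\nu,4r)$ and supported in $B(x_\nu,5r)$. Put $\theta=e^{\eta\cdot(\iota-\iota(x_\nu))}$, so that $|\theta^{\pm1}|\leq C$ on $B(x_\nu,5r)$. We split
\begin{align*}
\one_1\T_\eta u&=\one_1\Pi_\eta(1-\chi^2)u\Pi+\theta^{-1}\one_1\Pi\,\theta\chi^2u\,\Pi(1-\one_3)+\theta^{-1}\one_1\Pi\,\theta\chi^2u\,\Pi\one_3\\
&=:I_\nu+II_\nu+III_\nu.
\end{align*}

The kernel of $\one_1\Pi_\eta(1-\chi^2)$ is at most $Ce^{-\delta r/2}\one_1(z)e^{-\delta d(z,y)/2}$. Bounded overlap and Schur's lemma give
\[
\sum_\nu\|\one_1\Pi_\eta(1-\chi^2)f\|^2\leq Ce^{-\delta r}\|f\|^2 .
\]
Applying this to the columns of $u\Pi$, we get $\sum_\nu\|I_\nu\|_{S_2}^2\leq C\tau\|u\|_{L^2}^2$.

In $II_\nu$ we write $\chi^2=\one_2+(1-\one_2)\chi^2$. Then \eqref{eq:kernel} gives
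\begin{align*}
\|II_\nu\|_{S_2}&\leq C\|\one_2u\Pi(1-\one_3)\|_{S_2}+C\|\one_1\Pi(1-\one_2)\|\,\|\one_5u\Pi\|_{S_2}\\
&\leq Ce^{-\delta r/2}\|\one_5u\|_{L^2}.
\end{align*}

To treat $III_\nu$, let $y$ be the chart centered at $x_\nu$, divided by a large multiple of $r$ so that $|y_i|\leq1/2$ on $B(x_\nu,5r)$. If $c$ is small, (G3) shows that $\theta$ extends to a bounded holomorphic function of $(y,\zeta)$ in the unit polydisc. Thus
\[
\theta=\sum_{\alpha,\beta}c_{\alpha\beta}\,y^\alpha\overline y^\beta,\qquad|c_{\alpha\beta}|\leq C,
\]
and
\[
III_\nu=\theta^{-1}\sum_{\alpha,\beta}c_{\alpha\beta}\,G_\beta^*\,u\,F_\alpha,\qquad F_\alpha=\chi y^\alpha\Pi\one_3,\quad G_\beta=\chi y^\beta\Pi\one_1.
\]
We have $\|F_\alpha\|\leq2^{-|\alpha|}$ and $\|G_\beta\|\leq 2^{-|\beta|}$. Moreover, $\overline\partial(F_\alpha f)=y^\alpha(\Pi\one_3f)\,\overline\partial\chi$, and the support of $\overline\partial\chi$ lies at distance at least $r$ from $B(x_\nu,3r)$. The same holds for $G_\beta$. Hence \eqref{eq:kernel} and \eqref{eq:Hormander} give
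\[
\|(1-\Pi)F_\alpha\|\leq C2^{-|\alpha|}e^{-\delta r/2},\qquad\|(1-\Pi)G_\beta\|\leq C2^{-|\beta|}e^{-\delta r/2}.
\]
We now use the identity
\[
G_\beta^*uF_\alpha=G_\beta^*(\T u)F_\alpha+G_\beta^*(1-\Pi)uF_\alpha+G_\beta^*\Pi u(1-\Pi)F_\alpha,
\]
together with $G_\beta^*=G_\beta^*\one_5$ and $\|uF_\alpha\|_{S_2}\leq2^{-|\alpha|}\|\one_5u\|_{L^2}$. Summing over $\alpha$ and $\beta$, we obtain
\[
\|III_\nu\|_{S_2}\leq C\|\one_5\T u\|_{S_2}+Ce^{-\delta r/2}\big(\|\one_5u\|_{L^2}+\|\one_5\Pi u\|_{S_2}\big).
\]
It remains to square the bounds for $II_\nu$ and $III_\nu$ and to sum over $\nu$, using bounded overlap.
\end{proof}

\section{The resolvent of the Berezin transform}
\label{sec:resolvent}

Let us introduce
\[
R_\tau=\T(\B+\tau)^{-1}:L^2(\mu)\to S_2,\qquad\gamma(\tau)=\min(\tau^{-1/2},\tau^{-1}).
\]
The spectral theorem gives $\|R_\tau\|\leq\gamma(\tau)$. We shall show that, up to powers of $j$, the same bound holds from $L^p$ to $S_p$ for every $p$. For a small fixed $\epsilon_0>0$ and $x\in X$, put
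\[
m_x(z)=\sum_{i=1}^D\cosh\Big(\frac{\epsilon_0}{j}\big(\iota_i(z)-\iota_i(x)\big)\Big).
\]
By (G3) and (G1),
\begin{equation}
\label{eq:weight}
\frac1Ce^{cd(z,x)/j}\leq m_x(z)\leq Ce^{\delta d(z,x)/2},\qquad\int\frac{d\mu(z)}{m_x(z)}\leq Cj^{2n}.
\end{equation}
Note also that $m_x(z)=m_z(x)$.

\begin{prop}
\label{prop:CT}
Let $M$ be any of the operators $\T$, $\T^*$, $\tau(\B+\tau)^{-1}$, $\tau^{1/2}R_\tau$. If $\epsilon_0$ is small enough, then
\[
\|m_xMv\|\leq C\|m_xv\|,\qquad x\in X,\quad\tau>0,
\]
where the norms are those of $L^2(\mu)$ or $S_2$, as appropriate.
\end{prop}

\begin{proof}
If $j>cr_0$, then $m_x\asymp1$ by (G1), and the claim follows from the spectral theorem. Otherwise, we apply the Schwarz lemma to $\eta\mapsto\T_\eta u$. By Proposition \ref{prop:key}, there is $c_1>0$ such that
\[
\|(\T_\eta-\T)u\|_{S_2}\leq\tfrac14\|u\|_\tau,\qquad|\eta|<c_1/j.
\]
The operator $\B_\eta=(\T_{-\overline\eta})^*\T_\eta$ is holomorphic in $\eta$, and
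\[
\operatorname{Re}\langle(\B_\eta+\tau)u,u\rangle\geq\big(1-\tfrac12-\tfrac1{16}\big)\|u\|_\tau^2=\tfrac7{16}\|u\|_\tau^2.
\]
Hence $\B_\eta+\tau$ is invertible. If $(\B_\eta+\tau)u=v$, then $\|u\|_\tau\leq\frac{16}7\tau^{-1/2}\|v\|_{L^2}$. It follows that
\[
\|\tau(\B_\eta+\tau)^{-1}\|\leq3,\qquad\|\tau^{1/2}\T_\eta(\B_\eta+\tau)^{-1}\|\leq3.
\]

For each of the four operators we have thus found a uniformly bounded holomorphic family $M_\eta$, $|\eta|<c_1/j$, such that $M_\eta=e_{-\eta}Me_\eta$ when $\eta\in i\RR^D$. By analytic continuation, this identity persists for all $|\eta|<c_1/j$ after compactly supported cutoffs are inserted on both sides. Removing the cutoffs, we get $\|e_{-\eta}Mv\|\leq C\|e_{-\eta}v\|$ for real $\eta$. We conclude by taking for $\eta$ the coordinate vectors multiplied by $\pm\epsilon_0/j$.
\end{proof}

\noindent
To pass from $L^2$ bounds to kernel bounds, we approximate $P_x$ by a Toeplitz operator.

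\begin{prop}
\label{prop:approx}
For $x\in X$ and $0<\tau\leq1$ there is $\varphi\in L^2(\mu)$ such that
\[
\|m_x\varphi\|_{L^2}\leq Cj^n,\qquad\|m_x(P_x-\T\varphi)\|_{S_2}\leq C\tau.
\]
\end{prop}

\begin{proof}
Use the chart and the frame $e$ of (G2). For $|y_i|<1$, let $K_y\in H$ represent the functional $f\mapsto(f/e)(y)$. It is antiholomorphic in $y$, and \eqref{eq:kernel} gives $\|K_y\|\asymp1$ and $|K_y(z)|\leq Ce^{-\delta d(z,x)}$. Write $f\otimes h=\langle\cdot,h\rangle f$, and let $t\in\RR^{2n}$ denote the real coordinates of $y$. The function
\[
F(t)=\|K_y\|^2P_y=K_y\otimes K_y
\]
is the restriction to $\zeta=\overline y$ of $K_{\overline\zeta}\otimes K_y$. It therefore extends holomorphically to the polydisc $\{|t_i|<1/2\}$, where it is uniformly bounded in the norm $\|m_x\cdot\|_{S_2}$. On the cube $Q=[-\frac14,\frac14]^{2n}$ it differs by $O(2^{-\ell})$, in this norm, from its Taylor polynomial of degree $\ell$ in each variable.

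Let $q_\ell\in L^2(Q)$ be the reproducing kernel at $0$ for such polynomials. The normalized Legendre polynomials are uniformly bounded at $0$, so $\|q_\ell\|_{L^2(Q)}\leq C\ell^n$. Thus
\[
F(0)=\int_Qq_\ell(t)F(t)\,dt+O(\ell^n2^{-\ell}).
\]
Take $\ell=\lceil2j\rceil$, so that the error is $O(\tau)$, and define $\varphi$ by $\varphi\,d\mu=\one_Q\,q_\ell\,\|K_y\|^2\|K_0\|^{-2}dt$.
\end{proof}

\noindent
Let $b_x=\T^*P_x$, so that $b_x(y)=\tr(P_xP_y)$, and put
\begin{equation}
\label{eq:Omega}
\beta_{\tau,x}=(\B+\tau)^{-1}b_x,\qquad\Omega_\tau(x)=\tau^{-1}\big(P_x-\T\beta_{\tau,x}\big).
\end{equation}
Then $\beta_{\tau,x}(y)$ is the real symmetric kernel of $\B(\B+\tau)^{-1}$. The operator $\Omega_\tau(x)$ is self-adjoint and has range in $H$. For compactly supported $u\in L^2(\mu)$,
\begin{equation}
\label{eq:Rint}
\int u(x)\Omega_\tau(x)\,d\mu(x)=\tau^{-1}\T\big(u-\B(\B+\tau)^{-1}u\big)=R_\tau u.
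\end{equation}

\begin{prop}
\label{prop:kernels}
For all $\tau>0$ and $x\in X$,
\[
\|m_x\beta_{\tau,x}\|_{L^2}\leq\frac{Cj^n}{1+\tau},\qquad\|m_x\Omega_\tau(x)\|_{S_2}\leq Cj^n\gamma(\tau).
\]
\end{prop}

\begin{proof}
For $\tau\geq1$ this follows from \eqref{eq:Omega} and Proposition \ref{prop:CT}, since $\|m_xP_x\|_{S_2}\leq C$. For $\tau\leq1$, write $P_x=\T\varphi+E$ as in Proposition \ref{prop:approx}. Then $b_x=\B\varphi+\T^*E$, and therefore
\begin{align*}
\beta_{\tau,x}&=\varphi-\tau(\B+\tau)^{-1}\varphi+(\B+\tau)^{-1}\T^*E,\\
\Omega_\tau(x)&=R_\tau\varphi+\tau^{-1}\big(E-R_\tau\T^*E\big).
\end{align*}
Since $\|m_x\varphi\|_{L^2}\leq Cj^n$ and $\|m_xE\|_{S_2}\leq C\tau$, Proposition \ref{prop:CT} gives both estimates.
\end{proof}

\noindent
By \eqref{eq:kernel} and \eqref{eq:weight} we have $\|m_x^{-1}k_z\|\leq Ce^{-cd(x,z)/j}$. Hence, for every $N$,
\begin{equation}
\label{eq:decay}
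|\langle\Omega_\tau(x)k_w,k_z\rangle|\leq C_N\,j^{n+N}\gamma(\tau)\,\langle d(x,z)\rangle^{-N}.
\end{equation}

\begin{prop}
\label{prop:Lp}
Let $1\leq p\leq\infty$. For $u\in L^p$ and $A\in S_p$, define $R_\tau u$ by the weak integral \eqref{eq:Rint}, and put $R_\tau^*A(x)=\tr(A\Omega_\tau(x))$. Then
\[
\|R_\tau u\|_{S_p}\leq Cj^{3n}\gamma(\tau)\|u\|_{L^p},\qquad\|R_\tau^*A\|_{L^p}\leq Cj^{3n}\gamma(\tau)\|A\|_{S_p}.
\]
\end{prop}

\begin{proof}
The factorization $\Omega_\tau(x)=(\Pi m_x^{-1})(m_x\Omega_\tau(x))$ and \eqref{eq:weight} give
\[
\|\Omega_\tau(x)\|_{S_1}\leq Cj^{2n}\gamma(\tau).
\]
This bounds $R_\tau:L^1\to S_1$ and $R_\tau^*:S_\infty\to L^\infty$.

Since $\Omega_\tau(x)$ is self-adjoint, the inequality $2m_x(z)m_x(w)\leq m_x(z)^2+m_x(w)^2$ gives $\|m_x^{1/2}\Omega_\tau(x)m_x^{1/2}\|_{S_2}\leq\|m_x\Omega_\tau(x)\|_{S_2}$. Using \eqref{eq:weight} once more, we obtain
\begin{align*}
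\int|\langle\Omega_\tau(x)f,h\rangle|\,d\mu(x)&\leq Cj^n\gamma(\tau)\int\|m_x^{-1/2}f\|\,\|m_x^{-1/2}h\|\,d\mu(x)\\
&\leq Cj^{3n}\gamma(\tau)\|f\|\,\|h\|.
\end{align*}
This bounds $R_\tau:L^\infty\to S_\infty$ and, by the singular value decomposition, $R_\tau^*:S_1\to L^1$. The remaining cases follow by complex interpolation.
\end{proof}

\section{Fractional powers and proof of Theorem 1.1}
\label{sec:powers}

Let $0<s<1$ and $c_s=\pi^{-1}\sin\pi s$. For $b>0$ we have
\begin{equation}
\label{eq:scalar}
b^s=c_s\int_0^\infty\frac{\tau^{s-1}\,b}{b+\tau}\,d\tau,\qquad b^{-s}=c_s\int_0^\infty\frac{\tau^{-s}}{b+\tau}\,d\tau.
\end{equation}

\begin{prop}
\label{prop:powers}
The operator $\B^s$ extends boundedly to $\G_N$ for every $N\geq0$, and to $L^p$ for $1\leq p\leq\infty$. For temperate $g$ and almost every $x$,
\begin{equation}
\label{eq:Bs}
\B^sg(x)=c_s\int_0^\infty\tau^{s-1}\int_X\beta_{\tau,x}(y)g(y)\,d\mu(y)\,d\tau.
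\end{equation}
\end{prop}

\begin{proof}
Proposition \ref{prop:kernels} and the Cauchy--Schwarz inequality give
\[
\int|\beta_{\tau,x}(y)|\,\langle d(x,y)\rangle^N d\mu(y)\leq C_N\,j^{2n+N}(1+\tau)^{-1}.
\]
The right hand side is integrable against $\tau^{s-1}d\tau$. The kernel is symmetric, and
\[
\langle d(x,o)\rangle^{-N}\leq\langle d(x,y)\rangle^N\langle d(y,o)\rangle^{-N}.
\]
Schur's lemma now shows that \eqref{eq:Bs} defines a bounded operator on $\G_N$ and on $L^p$. By \eqref{eq:scalar}, it agrees with $\B^s$ on $L^2(\mu)$.
\end{proof}

\noindent
We can now prove Theorem \ref{thm:1}. Suppose first that $g$ is temperate and that $A=\Top(g)$ is bounded, so that $\tr(AP_y)=\B g(y)$. The function $\beta_{\tau,x}$ is integrable against every polynomial weight, and $\B|g|$ is polynomially bounded. Thus the integral \eqref{eq:Top} for $\T\beta_{\tau,x}$ converges in $S_1$, and Fubini's theorem applies in the following computation:
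\begin{align*}
\tr(A\Omega_\tau(x))&=\tau^{-1}\Big(\B g(x)-\int\beta_{\tau,x}\,\B g\,d\mu\Big)\\
&=\tau^{-1}\int(b_x-\B\beta_{\tau,x})\,g\,d\mu=\int\beta_{\tau,x}\,g\,d\mu.
\end{align*}
Substituting into \eqref{eq:Bs}, we recover $\B^sg$ from the operator,
\begin{equation}
\label{eq:symbol}
\B^sg=c_s\int_0^\infty\tau^{s-1}R_\tau^*A\,d\tau.
\end{equation}
For $0<\sigma\leq1/2$ we have
\begin{equation}
\label{eq:integral}
\int_0^1\tau^{\sigma-1}j^{3n}\,d\tau=\int_0^\infty e^{-\sigma t}(1+t)^{3n}\,dt\leq C\sigma^{-3n-1}.
\end{equation}
Part (i) follows from \eqref{eq:symbol}, Proposition \ref{prop:Lp}, and \eqref{eq:integral} with $\sigma=s-\frac12$. The range $\tau\geq1$ contributes at most $Cc_s/(1-s)\leq C$.

\noindent
Next let $0<s<1/2$. For $g\in L^2(\mu)$, the polar decomposition of $\T$ and \eqref{eq:scalar} give
\begin{equation}
\label{eq:operator}
\Top(g)=c_s\int_0^\infty\tau^{-s}R_\tau(\B^sg)\,d\tau,
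\end{equation}
where the integral converges in $S_2$. Take the matrix coefficient of both sides between $k_w$ and $k_z$. By \eqref{eq:kernel}, \eqref{eq:decay} and Proposition \ref{prop:powers}, both sides are then continuous functionals of $g\in\G_N$. Here we use that $\tau^{-s}j^{n+N}\gamma(\tau)$ is integrable on $(0,\infty)$. By density, \eqref{eq:operator} holds in this weak sense for all temperate $g$.

If $\B^sg\in L^p$, then Proposition \ref{prop:Lp} shows that the right hand side of \eqref{eq:operator} belongs to $S_p$. Its norm is estimated by \eqref{eq:integral} with $\sigma=\frac12-s$, and the range $\tau\geq1$ contributes at most $Cc_s/s\leq C$. This proves part (ii) and completes the proof of Theorem \ref{thm:1}.

\noindent
The same density argument gives $\Top(g)=R_\tau(\B g+\tau g)$ for $g\in L^p$. Hence, for $0<\tau\leq1$,
\[
\|\Top(g)\|_{S_p}\leq Cj^{3n}\big(\tau^{-1/2}\|\B g\|_{L^p}+\tau^{1/2}\|g\|_{L^p}\big).
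\]
The kernel of $\B$ is nonnegative and symmetric, and $\B1=1$, so $\B$ is a contraction on $L^p$. We may therefore take $\tau=\|\B g\|_{L^p}/\|g\|_{L^p}$, and Corollary \ref{cor:4} follows.

\section{Compact Toeplitz operators and proof of Theorem 1.2}
\label{sec:compact}

Assume (A), and let first $\frac12<s<1$. By Proposition \ref{prop:Lp}, the right hand side of \eqref{eq:symbol} defines a bounded map from $S_\infty$ to the space of bounded functions. By \eqref{eq:decay}, it sends each $k_z\otimes k_w$ to a function vanishing at infinity. These rank one operators span a dense subspace of the compact operators on $H$. Hence $\B^sg$ vanishes at infinity whenever $\Top(g)$ is compact.

\noindent
Now let $0<s<\frac12$. The map
\[
a\mapsto c_s\int_0^\infty\tau^{-s}R_\tau a\,d\tau
\]
is bounded from $L^\infty$ to $S_\infty$ and from $L^1$ to $S_1$. A bounded function vanishing at infinity is a uniform limit of bounded functions of compact support, so its image is compact. In view of \eqref{eq:operator}, Theorem \ref{thm:2} is proved.

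\section{Weyl symbols and proof of Theorem 1.3}
\label{sec:Weyl}

We continue to assume (A). As in \cite{Vi}, we deduce the existence of $g_1$ and $g_2$ from the closed graph theorem. There the necessary test symbols are obtained by translation, while here they must be constructed uniformly near every point.

\noindent
Let $\G$ be the Banach space of continuous functions with norm $\|g\|_\G=\sup|g(x)|/\langle x\rangle$. It embeds continuously in $\G_{2n+2}$. Consequently, $\B^{1/2}g$ and the matrix coefficients of $\Top(g)$ depend continuously on $g\in\G$, and the spaces
\[
\{g\in\G;\ \Top(g)\in S_2\},\qquad\{g\in\G;\ \B^{1/2}g\in C_0(\CC^n)\}
\]
are complete in their graph norms. Here $C_0(\CC^n)$ denotes the continuous functions vanishing at infinity. If part (i) of Theorem \ref{thm:3} were false, the closed graph theorem would give
\begin{equation}
\label{eq:false1}
\|\B^{1/2}g\|_{L^\infty}\leq C\big(\|g\|_\G+\|\Top(g)\|_{S_2}\big)
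\end{equation}
on the first space. If part (ii) were false, it would give
\begin{equation}
\label{eq:false2}
\|\Top(g)\|\leq C\big(\|g\|_\G+\|\B^{1/2}g\|_{L^\infty}\big)
\end{equation}
on the second.

\noindent
Put $\mathcal C=\T\T^*$, so that $\B^{1/2}\T^*=\T^*\mathcal C^{1/2}$. For $A\in S_2$ the function $\T^*A$ belongs to $C_0(\CC^n)$, since $k_y\to0$ weakly as $|y|\to\infty$. The map $y\mapsto P_y$ is bounded and continuous with values in $S_2$. Therefore
\begin{equation}
\label{eq:weak}
A_m\to0\text{ weakly in }S_2\quad\Longrightarrow\quad\|\T^*A_m\|_\G\to0.
\end{equation}

\noindent
Let us disprove \eqref{eq:false1}. For every $\epsilon>0$ there is a polynomial $q(y)=\sum q_{\alpha\beta}y^\alpha\overline y^\beta$ such that
\[
q(0)=1,\qquad\int|q(y)|^2e^{-4\delta|y|}\,dV(y)\leq\epsilon^2.
\]
Indeed, otherwise evaluation at $0$ would be represented on polynomials by some $h\in L^2(e^{-4\delta|y|}dV)$. The Fourier transform of the integrable function $he^{-4\delta|y|}$ would then be real analytic, with the Taylor series of the constant $1$. This contradicts the Riemann--Lebesgue lemma.

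For $x\in\CC^n$, put
\[
A_x=\sum q_{\alpha\beta}\,\big((\cdot-x)^\alpha k_x\big)\otimes\big((\cdot-x)^\beta k_x\big).
\]
By \eqref{eq:kernel}, these operators are bounded in $S_2$ and tend weakly to $0$ as $|x|\to\infty$. We have $\T^*A_x=q(\cdot-x)\,b_x$. This continuous function equals $1$ at $x$ and has $L^2$ norm $O(\epsilon)$. Consider the symbol
\[
g=\T^*\mathcal C^{1/2}(\mathcal C+\tau)^{-1}A_x,\qquad\B^{1/2}g=\B(\B+\tau)^{-1}\T^*A_x=\T^*A_x-\tau R_\tau^*A_x.
\]
Then $\|\Top(g)\|_{S_2}=\|\B^{1/2}g\|_{L^2}\leq C\epsilon$. By Proposition \ref{prop:Lp}, we can fix $\tau$, independent of $x$, such that $\|\tau R_\tau^*A_x\|_{L^\infty}\leq1/2$. Thus $\|\B^{1/2}g\|_{L^\infty}\geq1/2$. Letting $|x|\to\infty$ and using \eqref{eq:weak}, we obtain $1/2\leq C\epsilon$ from \eqref{eq:false1}. This is a contradiction for small $\epsilon$.

\noindent
To disprove \eqref{eq:false2} we need two consequences of the bound on $\nabla^2\Phi$.

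\begin{prop}
\label{prop:Bernstein}
Let $A$ be a Hilbert--Schmidt operator on $H$. For $j\geq1$, $2\leq p<\infty$, and $x,z,w\in\CC^n$,
\begin{align}
\|\T^*A\|_{L^\infty}&\leq C_p\,j^{n/p}\|\T^*A\|_{L^p}+Ce^{-j}\|A\|,\label{eq:Bern}\\
|\langle Ak_w,k_z\rangle|&\leq Ce^{C(|z-x|^2+|w-x|^2)}\|A\|^{1/2}\|\T^*A\|_{L^2}^{1/2}.\label{eq:offdiag}
\end{align}
\end{prop}

\begin{proof}
We shall prove \eqref{eq:offdiag} and estimate $\T^*A(x)$. After a translation we may assume that $x=0$. Subtracting an affine function from $\Phi$ amounts to a unitary equivalence, so we may also assume that $|\Phi(y)|\leq C_0|y|^2$. Let $K_y$ be the usual reproducing kernel of $H$, so that $\|K_y\|\asymp e^{\Phi(y)}$. For $t=(t',t'')\in\CC^{2n}$, put $y=t'+it''$, $\zeta=t'-it''$, and
\[
G(t)=\langle AK_{\overline\zeta},K_y\rangle\,e^{-(2C_0+1)y\cdot\zeta}.
\]
This function is entire. Since $|y|^2+|\zeta|^2=2|t|^2$ and $y\cdot\zeta=t\cdot t$, we have
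\[
|G(t)|\leq C\|A\|\exp\big(-|\operatorname{Re}t|^2+C|\operatorname{Im}t|^2\big).
\]
A contour deformation then gives $|\widehat G(\xi)|\leq C\|A\|e^{-c|\xi|^2}$ for $\xi\in\RR^{2n}$. For real $t$ we have $|G(t)|\leq C|\T^*A(y)|$, and $|G(0)|\asymp|\T^*A(0)|$.

Split $\widehat G$ with a smooth cutoff at $|\xi|=C\sqrt j$, where $C$ is large. The high frequencies contribute $O(e^{-j}\|A\|)$ to $G(0)$. By H\"older's inequality, the low frequencies contribute at most $C_pj^{n/p}\|G\|_{L^p}$. This gives \eqref{eq:Bern}.

For complex $t$, Fourier inversion and Plancherel's theorem give
\[
|G(t)|\leq C\|A\|^{1/2}\int|\widehat G(\xi)|^{1/2}e^{-c|\xi|^2/2+|\xi||t|}\,d\xi\leq Ce^{C|t|^2}\|A\|^{1/2}\|G\|_{L^2}^{1/2}.
\]
Taking $y=z$ and $\zeta=\overline w$, we obtain \eqref{eq:offdiag}.
\end{proof}

\noindent
Let $r$ be large and let $x\in\CC^n$. Choose $N\asymp r^{2n}$ points $z_i\in B(x,r)$ whose mutual distances exceed a large constant. By \eqref{eq:kernel}, the Gram matrix of the $k_{z_i}$ then differs from the identity by at most $1/2$ in norm. Given signs $\sigma_i,\sigma_l'=\pm1$, put
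\[
A=\frac1N\sum_{i,l}\sigma_i\sigma_l'\,k_{z_i}\otimes k_{z_l}.
\]
This operator has rank one, and $\frac12\leq\|A\|=\|A\|_{S_2}\leq\frac32$. Let $j=C_1r^2$ and $\tau=e^{1-j}$. Let $E$ be the spectral projection of $\mathcal C$ for $[\tau,1]$, and put
\[
g=\T^*\mathcal C^{-1}EA,\qquad S=\T^*\mathcal C^{-1/2}E.
\]
Then $\Top(g)=EA$ and $\B^{1/2}g=SA\in C_0(\CC^n)$.

\noindent
We first bound $\Top(g)$ from below. The operator $A'=A-EA$ acts on $H$ and satisfies $\|\T^*A'\|_{L^2}\leq\frac32\tau^{1/2}$. By \eqref{eq:offdiag},
\[
\|A'\|_{S_2}^2=\langle A',A\rangle_{S_2}\leq CNe^{Cr^2}\tau^{1/4}\leq\tfrac1{16},
\]
provided that $C_1$ is a sufficiently large constant. Hence
\begin{equation}
\label{eq:lower}
\|\Top(g)\|\geq1/4
\end{equation}
for every choice of signs.

\noindent
We now choose the signs so that $SA$ is small. The map $S:S_2\to L^2$ is a contraction, and $\|\mathcal C^{-1/2}E\|\leq\tau^{-1/2}$. Thus \eqref{eq:Bern} gives, for all $Y\in S_2$,
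\begin{equation}
\label{eq:S}
\|SY\|_{L^\infty}\leq C_p\,j^{n/p}\|SY\|_{L^p}+Ce^{-j/2}\|Y\|_{S_2}.
\end{equation}
Taking $p=2$ and using $j^n\asymp N$, we see that each functional $Y\mapsto SY(y)$ has norm $O(N^{1/2})$. The operators $k_{z_i}\otimes k_{z_l}$ are unit vectors in $S_2$, and their Gram matrix has norm at most $9/4$. It follows that the function
\[
v(y)=\frac1{N^2}\sum_{i,l}|S(k_{z_i}\otimes k_{z_l})(y)|^2
\]
satisfies $v\leq C/N$ and $\int v\,d\mu\leq1$. Take the signs independently at random. Two applications of Khintchine's inequality show that the expectation of $\|SA\|_{L^6}^6$ is at most $C\int v^3\,d\mu\leq CN^{-2}$. For some choice of signs we thus have $\|SA\|_{L^6}\leq CN^{-1/3}$. Then \eqref{eq:S} with $p=6$ gives
\begin{equation}
\label{eq:upper}
\|\B^{1/2}g\|_{L^\infty}\leq CN^{-1/6}.
\end{equation}

Finally, fix $r$ and let $|x|\to\infty$. Whatever the signs, $A\to0$ weakly in $S_2$, so $\|g\|_\G\to0$ by \eqref{eq:weak}. Inserting \eqref{eq:lower} and \eqref{eq:upper} into \eqref{eq:false2}, we obtain $1/4\leq CN^{-1/6}$, which is false for large $r$. The proof of Theorem \ref{thm:3} is complete.

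\section{Two explicit examples}
\label{sec:example}

Consider first $\Phi(x)=|x|^2/4$ on $\CC^n$. Then
\[
\tr(P_xP_y)=e^{-|x-y|^2/2},\qquad\B^s=e^{s\Delta/2},
\]
so $s=1/2$ is the time $t=1/4$ of Berger and Coburn. For the plane wave $g(x)=e^{i\operatorname{Re}(x\cdot\overline\xi)}$ we have $\B g=e^{-|\xi|^2/2}g$, while $\Top(g)$ is $e^{-|\xi|^2/4}$ times a unitary operator. Hence
\[
\|\Top(g)\|=\|g\|_{L^\infty}^{1/2}\,\|\B g\|_{L^\infty}^{1/2}.
\]
Letting $|\xi|\to\infty$, we see that the exponent $1/2$ of $\|\B g\|_{L^\infty}$ in Corollary \ref{cor:4} cannot be increased.

\noindent
Next let $X=\mathbb{CP}^1$ be the round sphere and let $L=\mathcal O(1)$, so that $H$ is the representation of spin $k/2$. If $\vartheta$ is the angle between $x$ and $y$, then $\tr(P_xP_y)=\cos^{2k}(\vartheta/2)$, and $\mu$ is the invariant measure of total mass $k+1$. By the Funk--Hecke formula, $\B$ annihilates the spherical harmonics of degree $l>k$. It multiplies those of degree $l\leq k$ by
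\[
\lambda_{k,l}=\frac{k!\,(k+1)!}{(k-l)!\,(k+l+1)!},
\]
see \cite{Be}. Theorem \ref{thm:1} therefore takes the following form.

\begin{thm}
Let $0<s_1<\frac12<s_2<1$. There is $C>0$ with the following property. For all large $k$ and every integrable function $g$ on the sphere, with spherical harmonic components $g_l$,
\[
\frac1C\,\sup\Big|\sum_{l\leq k}\lambda_{k,l}^{s_2}\,g_l\Big|\leq\|\Top(g)\|\leq C\,\sup\Big|\sum_{l\leq k}\lambda_{k,l}^{s_1}\,g_l\Big|.
\]
\end{thm}

\end{document}
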